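\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Module resolvents, Artin conductors and the wild McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Artin conductor of an arbitrary integral representation of a finite local Galois group with its module resolvent, which is the $v$-function of the wild McKay correspondence. If inertia is a $p$-group, the resolvent is at most half the Artin conductor. In general it is at most half the Swan conductor plus the tame conductor. The local field may have either characteristic, and the constants are optimal. The bounds come from an exact formula for the resolvent as an integral along the ramification filtration.
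\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The ramification of a local Galois representation can be measured in two natural ways. The Artin conductor counts the vectors moved by the ramification groups, and it is the weight in the mass formulas of Serre, Bhargava and Kedlaya \cite{Ke}. Fr\"ohlich's module resolvent \cite{Fr} measures the failure of Galois descent for a lattice. Under the name \emph{$v$-function}, it replaces the age in the wild McKay correspondence \cite{WY}, \cite{Y2}, and so governs the stringy invariants of quotient singularities in positive and mixed characteristic. The two invariants are known to match for tame and for permutation representations. For other representations the resolvent is poorly understood.

In this paper we prove a sharp comparison which holds for all representations.

Let $K$ be a complete discretely valued field, of any characteristic, whose residue field $k$ is perfect of characteristic $p>0$. Let $L/K$ be a finite Galois extension with group $G$ and lower ramification groups $G_i$. Let $M$ be a free $\cO_K$-module of rank $d$ with a linear action of $G$, and put $V=K\otimes M$. The module
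\[
\Xi=(\cO_L\otimes_{\cO_K}M)^G
\]
is free of rank $d$ over $\cO_K$. Choose a basis $x_1,\dots,x_d$ of $\Xi$ and define
\[
\bv(M)=v_K\big(\det(x_1,\dots,x_d)\big)\in\Q_{\ge0}.
\]
Here the determinant is taken in a basis of $M$, and $v_K$ is the valuation of $L$ with $v_K(K^\times)=\Z$. On the side of conductors, put
\[
r_i=\codim V^{G_i},\qquad \sw(V)=\sum_{i\ge1}\frac{r_i}{[G_0:G_i]},\qquad a(V)=r_0+\sw(V).
\]
We use these definitions of the Swan and Artin conductors also when $K$ has characteristic $p$.

One has $\bv(M)+\bv(M^*)=a(V)$ if $L/K$ is tame, and $\bv(M)=\frac12a(V)$ if $M$ is a permutation module (cf.~\cite{WY}). Understanding $\bv$ beyond these two cases is one of Yasuda's open problems \cite[\S7]{Y3}. In equal characteristic it has been computed for cyclic $p$-groups \cite{Y1}, \cite{TY} and for certain metacyclic groups \cite{TaY}. Yamamoto \cite{Ym} showed that already for $G=(\Z/p)^2$ it is not determined by the ramification filtration. Thus no identity in terms of that filtration can hold in general, and the question is what the filtration does say about $\bv$.

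\subsubsection*{Results}
Our answer is as follows.

\begin{thm}\label{thm, intro main}
Let $L/K$ and $M$ be as above.
\begin{itemize}
\item[i)] If $G_0$ is a $p$-group, then
\[
\bv(M)\le \frac12\,a(V).
\]
If equality holds, then for every $i\ge2$ the rank $d$ is a sum of exactly $\dim V^{G_i}$ powers of $p$.
\item[ii)] For arbitrary $G$, we have
\[
\bv(M)\le r_0+\frac{\min(p,r_1+1)}{2p}\,\sw(V)\le r_0+\frac12\,\sw(V).
\]
\end{itemize}
\end{thm}

So the identity for permutation modules is the extreme case of a general inequality. The coefficients cannot be lowered (cf.~\S\ref{ss:optimal}).

The theorem is deduced from an exact formula. Suppose that $L/K$ is totally ramified, and let $\pi$ be a uniformizer of $L$. For an irrational $\rho>0$ and $m\in L\otimes V$, interpolate the function $\sigma\mapsto(1\otimes\sigma^{-1})m$ on $G_\rho=G_{\lceil\rho\rceil}$ by a polynomial in $Y=\sigma\pi/\pi-1$. This polynomial has a single dominant term on the disc $|Y|\le|\pi|^\rho$. As $m$ varies, the dominant terms of degree $j$ give a subspace $\ov M_j(\rho)$ of $\ov M=k\otimes M$ (cf.~\eqref{eq:Mj}).

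\begin{thm}\label{thm, intro formula}
Suppose that $L/K$ is totally ramified. Let $n_1,\dots,n_d\in\{0,\dots,|G|-1\}$ be the jumps of the $\pi$-adic filtration on $\Xi/\fm_K\Xi$. Then
\[
|G|\,\bv(M)=\sum_{l=1}^d n_l+\int_0^\infty\sum_{j<|G_\rho|} j\dim\ov M_j(\rho)\,d\rho .
\]
Moreover $\sum_j\dim\ov M_j(\rho)=d$, and $\ov M_j(\rho)\subset\ov M_i(\rho)$ whenever $p\nmid\binom ji$.
\end{thm}

We give two applications. The first concerns a finite subgroup of $\GL_d(\F_q)$ with finite total mass, that is, with a convergent sum in the wild McKay correspondence. Every subgroup $E\cong(\Z/p)^s$ with $s\ge1$ must then satisfy
\[
r\cdot\min(p,r+1)>2s(p-1),\qquad r=\codim V^E
\]
(cf.~Theorem \ref{thm, mass}). For a single Jordan block of order $p$, this is the convergence criterion of \cite{Y1}. The second is an inequality of Grothendieck--Ogg--Shafarevich type for $\F_p$-sheaves on curves in characteristic $p$ (cf.~Theorem \ref{thm, GOS}).

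\begin{remark}\leavevmode
\begin{itemize}
\item[\tiny{$\bullet$}] Suppose that $M=\cO_K\otimes X$ for a $\Z[G]$-lattice $X$. Then $\bv(M)\le\frac12a(\Q\otimes X)$ for every $G$. This follows from the theorem of Chai, Yu and de Shalit \cite{CY} on the base change conductor of the torus with cocharacter lattice $X$, since the Lie algebra of its N\'eron model maps into $\Xi$. Theorem \ref{thm, intro main} needs no such integral structure. In characteristic $p$ it also involves the conductor of $X/pX$, which can be smaller than that of $\Q\otimes X$.
\item[\tiny{$\bullet$}] For general lattices, the only earlier bound we know is the elementary one $\bv(M)\le d\lceil v_K(\mathfrak D_{L/K})\rceil$ given by the trace map. It does not see the spaces $V^{G_i}$, and for the regular representation it is too large by a factor of at least two.
\end{itemize}
\end{remark}

\subsubsection*{About the proof}
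The Gauss norms of the interpolating polynomials form a family of norms on $L\otimes V$, indexed by $\rho\ge0$. For $\rho=0$ the norm is determined by $\Xi$ with its filtration, and for large $\rho$ it is the norm of $M$. The family is continuous across the ramification breaks, although the group $G_\rho$ jumps there. Following the volume along the family gives the integral formula (cf.~Section \ref{s:interpolation}). Viewing ramification through shrinking discs around the conjugates of a uniformizer is familiar from the work of Abbes and Saito \cite{AS}.

The space of interpolating polynomials is defined over the fixed field of $G_\rho$. We show that this makes its dominant terms stable under infinitesimal translations. Their degrees therefore form sets which are closed under lowering $p$-adic digits (cf.~Section \ref{s:digits}). This is an analogue, valid in mixed characteristic as well, of the $p$-adic criterion for the order sequence of a linear system \cite[\S1]{SV}. The factor $\frac12$ comes from summing the elements of such a set. Part i) of Theorem \ref{thm, intro main} needs one more step, in which the jumps $n_l$ are balanced against the integral over $0<\rho<1$ (cf.~Section \ref{s:comparison}).

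\subsubsection*{Vistas}
Theorem \ref{thm, intro formula} is not a closed formula in classical invariants, and two questions remain open. The first is whether $\bv(M)+\bv(M^*)\le a(V)$ for every $G$ when $K$ has characteristic zero. We prove this when $G_0$ is a $p$-group. The second is whether a representation of a $p$-group over $\ov\F_p$ which attains equality in Theorem \ref{thm, intro main} i) for all extensions must be a permutation module.

\section{Interpolation along the ramification filtration}\label{s:interpolation}
The goal of this section is the integral formula for the resolvent, Theorem \ref{thm, formula}.

\subsection{The set-up}
Replacing $K$ by $K'=L^{G_0}$ and $M$ by $\cO_{K'}\otimes M$ replaces $\Xi$ by $\cO_{K'}\otimes\Xi$, by unramified descent. This changes neither $\bv(M)$ nor the $r_i$. So in the proofs of Theorems \ref{thm, intro main} and \ref{thm, intro formula} we assume that $L/K$ is totally ramified, and put $N=|G|$.

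Fix a uniformizer $\pi$ of $L$, and let $w$ be the valuation of $L$ with $w(\pi)=1$. Fix a basis of $M$. For $m\in V_L=L\otimes V$, let $w(m)$ be the least valuation of its coordinates. For $\sigma\in G$, put
\[
\sigma_V=1\otimes\sigma\in\GL(V_L),\qquad y_\sigma=\frac{\sigma\pi}{\pi}-1 .
\]
The operator $\sigma_V$ preserves $w$. For real $\rho\ge0$ and $G_\rho=G_{\lceil\rho\rceil}$, we have
\begin{equation}\label{eq:dist}
w(y_\sigma-y_\tau)\ge\rho\iff\tau^{-1}\sigma\in G_\rho
\end{equation}
(cf.~\cite[Ch.~IV, \S1]{Se}). On $L[Y]$ and $V_L[Y]$ we use the Gauss valuation
\[
w_\rho\Big(\sum_jc_jY^j\Big)=\min_j\,\big(w(c_j)+j\rho\big).
\]

Let $H$ be a subgroup of $G$. For $m\in V_L$, let $P^H_m\in V_L[Y]$ be the polynomial of degree less than $|H|$ with
\[
P_m^H(y_\sigma)=\sigma_V^{-1}m\qquad(\sigma\in H).
\]
The map $m\mapsto P^H_m$ is $L$-linear, and it is injective since $P^H_m(0)=m$. Denote its image by $X_H$.

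For irrational $\rho>0$ and $0\le j<|G_\rho|$, define the $k$-subspace
\begin{equation}\label{eq:Mj}
\ov M_j(\rho)=\Big\{c_j\bmod\pi\ \Big|\ P=\sum_i c_iY^i\in X_{G_\rho},\ w_\rho(P)\ge j\rho\Big\}\subset\ov M .
\end{equation}
For such a $P$, every term with $i\ne j$ has $w_\rho(c_iY^i)>j\rho$, because $\rho$ is irrational. Put
\[
\delta(\rho)=\sum_j j\dim\ov M_j(\rho).
\]

Finally, let $\Xi_n=\{x\in\Xi\mid w(x)\ge n\}$, so that $\Xi_0=\Xi$ and $\Xi_N=\fm_K\Xi$. The map $x\mapsto\pi^{-n}x\bmod\pi$ embeds $\Xi_n/\Xi_{n+1}$ in $\ov M$. Lifting bases of these quotients for $0\le n<N$, we obtain a basis $x_1,\dots,x_d$ of $\Xi$. Put
\[
n_l=w(x_l),\qquad \ov x_l=\pi^{-n_l}x_l\bmod\pi .
\]
The vectors $\ov x_l$ with a given value of $n_l$ are linearly independent. Since $M^G\subset\Xi$ is an $\cO_K$-direct summand of $M$, we have $\dim\Xi_0/\Xi_1\ge\dim V^G$. In other words,
\begin{equation}\label{eq:nonzero}
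\#\{l\mid n_l\ne0\}\le r_0 .
\end{equation}

\subsubsection{Preliminaries}
Every $x\in V_L$ is uniquely of the form $f_x(\pi)$, where
\[
f_x=\sum_{n<|H|}a_nT^n\in(L^H\otimes V)[T].
\]
The valuations of the non-zero terms $a_n\pi^n$ are distinct modulo $|H|$, and so
\begin{equation}\label{eq:orth}
w(x)=\min_n w(a_n\pi^n).
\end{equation}

\begin{lem}\label{lem, descent}
If $x\in V_L$ is fixed by the diagonal action of $H$, then $P^H_x=f_x(\pi(1+Y))$. These polynomials span $X_H$ over $L$.
\end{lem}
\begin{proof}
For $\sigma\in H$ we have $\sigma_V^{-1}x=(\sigma\otimes1)x=f_x(\sigma\pi)=f_x(\pi(1+y_\sigma))$. The fixed vectors span $V_L$ by Galois descent.
\end{proof}

\begin{lem}\label{lem, division}
Let $H\subset G_\rho$ and $F_H=\prod_{\sigma\in H}(Y-y_\sigma)$. If $R$ is the remainder of a polynomial $P$ on division by $F_H$, then $w_\rho(R)\ge w_\rho(P)$.
\end{lem}
\begin{proof}
We have $w_\rho(F_H)=|H|\rho$. A step of the division removes the term $cY^j$ of highest degree by subtracting $cY^{j-|H|}F_H$, which has the same valuation as $cY^j$.
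\end{proof}

Write the coefficients of a basis $P_1,\dots,P_d$ of $X_H$ as the rows of a matrix. Its columns are indexed by pairs $(j,c)$, where $j<|H|$ is a degree and $c\in\{1,\dots,d\}$ is a coordinate. For a set $S$ of $d$ columns, let $\Delta_S$ be the corresponding minor and let $\deg S=\sum_{(j,c)\in S}j$. Put
\[
\mu_\rho(P_1,\dots,P_d)=\min_S\,\big(w(\Delta_S)+\rho\deg S\big).
\]
We call $S$ \emph{optimal at $\rho$} if it attains the minimum. This notion does not depend on the basis. Neither does the function
\[
\nu_H(\rho)=w\big(\det(m_1,\dots,m_d)\big)-\mu_\rho(P^H_{m_1},\dots,P^H_{m_d}),
\]
where $m_1,\dots,m_d$ is a basis of $V_L$. It is continuous and piecewise linear in $\rho$, with rational break points. It vanishes if $H=\{1\}$.

\begin{lem}\label{lem, linear}\leavevmode
\begin{itemize}
\item[i)] We have
\[
\nu_H(\rho)=\min\Big(w\big(\det(m_1,\dots,m_d)\big)-\sum_l w_\rho(P^H_{m_l})\Big),
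\]
where the minimum is over all bases of $V_L$.
\item[ii)] If $\rho>0$ is irrational and $H=G_\rho$, then $\sum_j\dim\ov M_j(\rho)=d$ and $\nu_H'(\rho)=-\delta(\rho)$.
\end{itemize}
\end{lem}
\begin{proof}
i) Expanding the minors gives $\mu_\rho(P_1,\dots,P_d)\ge\sum_lw_\rho(P_l)$ for every basis. Let $S$ be optimal at $\rho$, and let $(Q_s)_{s\in S}$ be the basis of $X_H$ which has the identity matrix in the columns $S$. By Cramer's rule, the entry of $Q_s$ in a column $s'\notin S$ is $\pm\Delta_{S'}/\Delta_S$, where $S'$ is obtained from $S$ by replacing $s$ with $s'$. Since $S$ is optimal, it follows that
\[
w_\rho(Q_{(j,c)})=j\rho .
\]
Hence the inequality is an equality for this basis.

ii) Let $P\in X_H$ satisfy $w_\rho(P)\ge j\rho$, and write $P=\sum_{s\in S}a_sQ_s$. As $a_{(i,c)}$ is an entry of $P$ in degree $i$, we have $w_\rho(a_{(i,c)}Q_{(i,c)})\ge j\rho$. The inequality is strict for $i\neq j$. So $\ov M_j(\rho)$ is spanned by the reductions of the coefficients of $Y^j$ in the polynomials $Q_{(j,c)}$. These are linearly independent by the choice of the $Q_s$. Thus
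\[
\dim\ov M_j(\rho)=\#\{c\mid(j,c)\in S\}.
\]
The dimensions add up to $d$, and $\delta(\rho)=\deg S=-\nu'_H(\rho)$.
\end{proof}

\subsection{Main result}
\begin{thm}\label{thm, formula}
We have
\[
N\bv(M)=\sum_{l=1}^dn_l+\int_0^\infty\delta(\rho)\,d\rho .
\]
\end{thm}

We first evaluate $\nu_G$ at $0$, and then show that nothing is lost at a ramification break.

\begin{prop}\label{prop, zero}
The polynomial $\pi^{-n_l}P^G_{x_l}$ has integral coefficients, and its reduction is $\ov x_l(1+Y)^{n_l}$. Consequently,
\[
\nu_G(0)=N\bv(M)-\sum_ln_l .
\]
\end{prop}
\begin{proof}
Write $x_l=\sum_{n<N}a_n\pi^n$ with $a_n\in V$. By \eqref{eq:orth}, the term with $n=n_l$ has valuation $n_l$ and all the others have larger valuation. Lemma \ref{lem, descent} gives $P^G_{x_l}=\sum a_n\pi^n(1+Y)^n$, which proves the first claim. The polynomials $\ov x_l(1+Y)^{n_l}$ are linearly independent over $k$. Hence $\mu_0(P^G_{x_1},\dots,P^G_{x_d})=\sum n_l$, while $w(\det(x_1,\dots,x_d))=N\bv(M)$.
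\end{proof}

\begin{prop}\label{prop, continuity}
For every integer $b\ge0$ and every $m\in V_L$, we have $w_b(P_m^{G_b})=w_b(P_m^{G_{b+1}})$. Consequently, $\nu_{G_b}(b)=\nu_{G_{b+1}}(b)$.
\end{prop}
\begin{proof}
Put $H=G_{b+1}$. The polynomial $P^H_m$ is the remainder of $P^{G_b}_m$ on division by $F_H$. So $w_b(P^H_m)\ge w_b(P_m^{G_b})$ by Lemma \ref{lem, division}.

For the converse, let $\tau$ run through representatives of the cosets $H\tau$ in $G_b$. Since $\cO_L=\cO_K[\tau\pi]$, we can write $\pi=g(\tau\pi)$ with $g\in\cO_K[T]$, and necessarily $g(0)\in\fm_K$. Put
\[
Q_\tau(Y)=\pi^{-1}g\big(\pi(1+Y)\big)-1\in\cO_L[Y].
\]
Then $Q_\tau(y_{\sigma\tau})=y_\sigma$ for all $\sigma$. In particular $Y-y_\tau$ divides $Q_\tau$ in $\cO_L[Y]$, and so $w_b(Q_\tau)\ge b$. Therefore the polynomial
\[
R_\tau=\tau_V^{-1}P^H_m\big(Q_\tau(Y)\big)
\]
satisfies $w_b(R_\tau)\ge w_b(P^H_m)$, and $R_\tau(y_{\sigma\tau})=(\sigma\tau)_V^{-1}m$ for $\sigma\in H$.

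Put $U=Y/\pi^b$. By \eqref{eq:dist}, the monic polynomials $\prod_{\sigma\in H\tau}(U-y_\sigma/\pi^b)\in\cO_L[U]$ are pairwise coprime modulo $\pi$. The Chinese remainder theorem gives $E_\tau\in\cO_L[U]$ whose value at $Y=y_\sigma$ is $1$ for $\sigma\in H\tau$ and $0$ for $\sigma\in G_b\setminus H\tau$. Note that $w_b(E_\tau)\ge0$. Now $P_m^{G_b}$ is the remainder of $\sum_\tau E_\tau R_\tau$ on division by $F_{G_b}$. Hence $w_b(P^{G_b}_m)\ge w_b(P^H_m)$ by Lemma \ref{lem, division}.

The last claim follows from Lemma \ref{lem, linear} i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm, formula}]
For $i\ge1$, Lemma \ref{lem, linear} ii) and Proposition \ref{prop, continuity} give
\[
\int_{i-1}^i\delta(\rho)\,d\rho=\nu_{G_i}(i-1)-\nu_{G_i}(i)=\nu_{G_{i-1}}(i-1)-\nu_{G_i}(i).
\]
Since $G_i=\{1\}$ for large $i$, the sum over $i$ equals $\nu_G(0)$. Proposition \ref{prop, zero} completes the proof.
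\end{proof}

\section{Dominant terms and $p$-adic digits}\label{s:digits}
Here we bound the integrand $\delta(\rho)$. Fix an irrational $\rho>0$, and put $H=G_\rho$ and $h=|H|$. Then $h$ is a power of $p$. The following result, together with Theorem \ref{thm, formula} and Lemma \ref{lem, linear} ii), proves Theorem \ref{thm, intro formula}.

\begin{thm}\label{thm, digits}
If $0\le i\le j<h$ and $p\nmid\binom ji$, then $\ov M_j(\rho)\subset\ov M_i(\rho)$.
\end{thm}
\begin{proof}
Let $A=L[Z]/(F_H(Z))$. Represent the elements of $A$, $A[Y]$ and $A\otimes_LV_L[Y]$ by polynomials of degree less than $h$ in $Z$. Define $w_\rho$ on them by giving both $Y$ and $Z$ the valuation $\rho$. Lemma \ref{lem, division} shows that $w_\rho(\alpha\beta)\ge w_\rho(\alpha)+w_\rho(\beta)$. Since $A$ is complete, $1+Z$ is invertible in $A$ and $w_\rho((1+Z)^{-1}-1)\ge\rho$.

The minimal polynomial of $\pi$ over $L^H$ takes the value $\pi^hF_H(Z)$ at $\pi(1+Z)$. So there is a homomorphism of $L^H$-algebras
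\[
\iota:L\to A,\qquad\pi\mapsto\pi(1+Z).
\]
We apply it to elements of $V_L$ coordinatewise. If $c=\sum_{n<h}a_n\pi^n$ with $a_n\in L^H\otimes V$, then
\[
\iota(c)-c=\sum_n a_n\pi^n\big((1+Z)^n-1\big).
\]
Hence, by \eqref{eq:orth},
\begin{equation}\label{eq:iota}
w_\rho(\iota(c)-c)\ge w(c)+\rho .
\end{equation}

Let $P=\sum_nc_nY^n\in X_H$ satisfy $w_\rho(P)\ge j\rho$. By Lemma \ref{lem, descent}, we can write
\[
\sum_nc_n(T/\pi-1)^n=\sum_l b_lf_l(T)
\]
with $b_l\in L$, $f_l\in(L^H\otimes V)[T]$ and $f_l(\pi(1+Y))\in X_H$. Apply $\iota$ to the coefficients of this identity of polynomials in $T$. This fixes each $f_l$. Then substitute $T=\pi(1+Y)$, where $\pi$ is now regarded as a constant in $A$. We obtain
\[
R:=\sum_n\iota(c_n)(1+Z)^{-n}(Y-Z)^n=\sum_l\iota(b_l)f_l(\pi(1+Y))\in\bigoplus_{u<h}Z^uX_H .
\]
We have $w(c_j)\ge0$, and $w(c_n)+n\rho>j\rho$ for $n\ne j$. So \eqref{eq:iota} gives
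\[
w_\rho\big(R-c_j(Y-Z)^j\big)>j\rho .
\]
Since $j<h$, the polynomial $(Y-Z)^j$ is already reduced modulo $F_H(Z)$. Therefore the coefficient of $Z^{j-i}$ in $R$ is an element $P'\in X_H$ with
\[
w_\rho\Big(P'-(-1)^{j-i}\binom ji c_jY^i\Big)>i\rho .
\]
As $\binom ji$ is a unit, the reduction of $c_j$ lies in $\ov M_i(\rho)$.
\end{proof}

Call a set $D\subset\{0,\dots,h-1\}$ \emph{closed} if it is non-empty and stable under lowering digits in base $p$.

\begin{lem}\label{lem, digits}
For a closed set $D$, we have
\[
\sum_{j\in D}j\le\frac{\min(p,|D|)}{2p}\,h\,(|D|-1).
\]
If the sum equals $\frac h2(|D|-1)$, then $|D|$ is a power of $p$.
\end{lem}
\begin{proof}
We use induction on $h$, the case $h=1$ being clear. Put $h'=h/p$ and
\[
D_a=\{0\le j<h'\mid ah'+j\in D\}.
\]
Then $D_0\supset D_1\supset\cdots$. Let $u$ be the number of non-empty $D_a$, so that $u\le\min(p,|D|)$. These $u$ sets are closed. Since $|D_a|$ is non-increasing, we have $\sum_{a<u}a|D_a|\le\frac{u-1}2|D|$, with equality only if $D_0,\dots,D_{u-1}$ coincide. By the induction hypothesis,
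\[
\sum_{j\in D}j=h'\sum_{a<u}a|D_a|+\sum_{a<u}\sum_{j\in D_a}j
\le\frac{h'}2(u-1)|D|+\frac{h'}2(|D|-u)=\frac{uh'}2(|D|-1).
\]
Suppose that $|D|>1$ and that the sum is $\frac h2(|D|-1)$. Then $u=p$, all the $D_a$ coincide, and $\sum_{j\in D_0}j=\frac{h'}2(|D_0|-1)$. So $|D|=p|D_0|$ is a power of $p$.
\end{proof}

\begin{cor}\label{cor, delta}
Put $r=\codim V^H$. Then
\[
\delta(\rho)\le\frac{\min(p,r+1)}{2p}\,h\,r .
\]
If $\delta(\rho)=\frac12hr$, then $d$ is a sum of exactly $\dim V^H$ powers of $p$.
\end{cor}
\begin{proof}
Put $d_j=\dim\ov M_j(\rho)$. For $m\in M^H$ the polynomial $P^H_m$ is the constant $m$, and $M^H$ is an $\cO_K$-direct summand of $M$. Hence $d_0\ge\dim V^H$.

By Lucas' theorem, $p\nmid\binom ji$ if each digit of $i$ is at most the corresponding digit of $j$. So Theorem \ref{thm, digits} shows that $d_j\le d_0$ for all $j$, and that the sets
\[
D^{(l)}=\{j\mid d_j\ge l\},\qquad 1\le l\le d_0,
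\]
are closed. They satisfy
\[
\sum_l\big(|D^{(l)}|-1\big)=d-d_0\le r,\qquad \sum_l\sum_{j\in D^{(l)}}j=\delta(\rho).
\]
In particular $|D^{(l)}|\le r+1$, and the inequality follows from Lemma \ref{lem, digits}. If $\delta(\rho)=\frac12hr$, then $d_0=\dim V^H$ and each $|D^{(l)}|$ is a power of $p$. These $d_0$ numbers add up to $d$.
\end{proof}

\section{The comparison with the Artin conductor}\label{s:comparison}
We now prove Theorem \ref{thm, intro main} and show that its constants are optimal.

\subsection{Main result}
Corollary \ref{cor, delta} suffices for part ii). For part i), the jumps $n_l$ have to be estimated together with the first piece of the integral.

\begin{prop}\label{prop, first}
If $G=G_1$, then
\[
\sum_ln_l+\int_0^1\delta(\rho)\,d\rho\le Nr_0 .
\]
\end{prop}
\begin{proof}
Put $B=\ov M\otimes_k k[Y]/(Y^N)$. For a $k$-subspace $W\subset B$ of dimension $d$, let $o(W)$ be the least degree of a set $S$ of $d$ columns in which a basis of $W$ has non-zero minor. The columns of degree less than $j$ have rank $d-\dim(W\cap Y^jB)$. So any such $S$ contains at least $\dim(W\cap Y^jB)$ columns of degree at least $j$. Equality holds for all $j$ if the columns are chosen greedily in order of increasing degree. Thus
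\begin{equation}\label{eq:o}
o(W)=\sum_{j\ge1}\dim(W\cap Y^jB).
\end{equation}

Let $W$ be the span of the $\ov x_l(1+Y)^{n_l}$. By Proposition \ref{prop, zero}, a set $S$ has non-zero minor for $W$ if and only if it is optimal at $0$ for $X_G$. For such an $S$ we have $\mu_1\le\mu_0+\deg S$. Hence
\[
\int_0^1\delta(\rho)\,d\rho=\nu_G(0)-\nu_G(1)\le o(W).
\]

As $N$ is a power of $p$, we have $(1+Y)^N=1$ in $k[Y]/(Y^N)$. The substitution $1+Y\mapsto(1+Y)^{-1}$ is an automorphism of this ring which preserves the ideals $(Y^j)$. It carries $W$ to the span $W'$ of the $\ov x_l(1+Y)^{n_l'}$, where $n'_l=N-n_l$ if $n_l\ne0$ and $n_l'=0$ otherwise. By \eqref{eq:o}, we have $o(W)=o(W')$.

For each $n$, choose a set of coordinates $c$ in which the vectors $\ov x_l$ with $n'_l=n$ form an invertible matrix. The resulting columns $(n,c)$ give a block triangular, non-zero minor for $W'$. So $o(W')\le\sum_l n'_l$. By \eqref{eq:nonzero}, we conclude that
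\[
\sum_ln_l+\int_0^1\delta(\rho)\,d\rho\le\sum_l(n_l+n_l')=N\cdot\#\{l\mid n_l\ne0\}\le Nr_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm, intro main}]
We may assume that $L/K$ is totally ramified. Since $r_i\le r_1$ for $i\ge1$, Corollary \ref{cor, delta} gives
\begin{equation}\label{eq:swan}
\frac1N\int_0^\infty\delta(\rho)\,d\rho\le\frac{\min(p,r_1+1)}{2p}\,\sw(V).
\end{equation}
By \eqref{eq:nonzero} we have $\sum n_l\le Nr_0$. So ii) follows from Theorem \ref{thm, formula}.

Now suppose that $G$ is a $p$-group, so that $G_0=G_1$ and $r_0=r_1$. Theorem \ref{thm, formula}, Proposition \ref{prop, first} and Corollary \ref{cor, delta} give
\[
N\bv(M)\le Nr_0+\frac12\sum_{i\ge2}|G_i|\,r_i=\frac12\sum_{i\ge0}|G_i|\,r_i=\frac N2\,a(V).
\]
If equality holds and $i\ge2$, then $\delta(\rho)=\frac12|G_i|r_i$ for almost all $\rho\in(i-1,i)$. The last claim of Corollary \ref{cor, delta} completes the proof of i).
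\end{proof}

\subsection{Optimality}\label{ss:optimal}
For $M=\cO_K[G/H]$, the module $\Xi$ is isomorphic to $\cO_{L^H}$, and the square of its determinant is the discriminant of $L^H/K$. So $\bv(M)=\frac12a(V)$ by the conductor-discriminant formula (cf.~\cite{WY}). Hence Theorem \ref{thm, intro main} i) is sharp for every extension to which it applies.

In part ii), the coefficient of $r_0$ is optimal, because a tame character of order $e$ can have $\bv=1-1/e$. For the coefficient of $\sw(V)$, let $K=k((t))$, let $G=\Z/p$ have ramification break $b$, and let $M$ be the Jordan block of size $d$ with $2\le d\le p$. Then
\[
\bv(M)=\sum_{i=1}^{d-1}\Big\lceil\frac{ib}p\Big\rceil,\qquad r_1=d-1,\qquad\sw(V)=(d-1)b
\]
(cf.~\cite{Y1}, \cite{TY}). So $\bv(M)/\sw(V)$ tends to $(r_1+1)/2p$ as $b\to\infty$.

Suppose that $K$ has characteristic zero and that $G_0$ is a $p$-group. If $V$ is irreducible and $G_2$ acts non-trivially, then $V^{G_2}=0$, so the inequality in Theorem \ref{thm, intro main} i) is strict. The constant $\frac12$ is nevertheless optimal among such representations, even over a fixed field.

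\begin{prop}
Let $p$ be odd, let $K/\Q_p$ be finite and unramified, and let $L$ be the layer of degree $p^n>1$ in a totally ramified $\Z_p$-extension of $K$. Let $M=\cO_K[\zeta_{p^n}]$, with $G$ acting through a faithful character $\chi$. Then
\[
\bv(M)\ge\Big(\frac12-\frac1{n+1}\Big)a(V).
\]
\end{prop}
\begin{proof}
The faithful characters $\psi$ of $G$ have conductor exponent $n+1$, so $a(V)=d(n+1)$. By \cite[Thm.~1.4]{BKO}, for $\alpha\in\cO_L$ the sum $\sum_\sigma\psi(\sigma)\sigma\alpha$ has $p$-adic valuation at least $\frac{n+1}2$, with equality if $\alpha$ is a uniformizer.

The ring $M$ is a discrete valuation ring, and $\Xi$ is free of rank one over it. Let $\Xi'\subset\Xi$ be the submodule generated by the elements $\sum_\sigma\sigma\alpha\otimes\chi(\sigma)$ for $\alpha\in\cO_L$. The submodule generated by one such element has determinant $\prod_\psi\sum_\sigma\psi(\sigma)\sigma\alpha$. Hence the determinant of $\Xi'$ has valuation $\frac12d(n+1)$.

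Let $\tau\in G$ have order $p$, so that $M\cong(\tau-1)\cO_K[G]$. The map $\alpha\mapsto\sum_\sigma\sigma\alpha\otimes\sigma$ identifies the kernel of the trace $\cO_L\to\cO_{L^{\langle\tau\rangle}}$ with $\Xi$, and $(\tau-1)\cO_L$ with $\Xi'$. So $\Xi/\Xi'$ is a Tate cohomology group of $\langle\tau\rangle$, and it is killed by $p$. Its length is at most $d$, and therefore $\bv(M)\ge\frac12d(n+1)-d$.
\end{proof}

\section{Quotient singularities and Euler characteristics}\label{s:applications}
We conclude with the two applications announced in the introduction.

\subsection{Total masses}
Let $K$ have finite residue field $\F_q$, and let $\Gamma\subset\GL_d(\cO_K)$ be a finite group. Each continuous homomorphism $\gamma:\Gal(K^{\mathrm{sep}}/K)\to\Gamma$ makes $\cO_K^d$ a representation of a finite Galois group. Write $\bv(\gamma)$ and $a(\gamma)$ for its resolvent and its Artin conductor. The total mass is
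\[
\mathfrak M(\Gamma)=\frac1{|\Gamma|}\sum_\gamma q^{-\bv(\gamma)}\in(0,\infty].
\]
If the quotient map $\mathbb A^d_{\cO_K}\to\mathbb A^d_{\cO_K}/\Gamma$ is \'etale in codimension one, then $q^d\,\mathfrak M(\Gamma)$ is the stringy point count of the quotient, by the wild McKay correspondence \cite{Y2}.

\begin{thm}\label{thm, mass}\leavevmode
\begin{itemize}
\item[i)] If $\Gamma$ is a $p$-group, then $\mathfrak M(\Gamma)\ge\frac1{|\Gamma|}\sum_\gamma q^{-a(\gamma)/2}$.
\item[ii)] Suppose that $K=\F_q((t))$ and that $\mathfrak M(\Gamma)$ is finite. Let $E\subset\Gamma$ be isomorphic to $(\Z/p)^s$ with $s\ge1$, and let $r$ be the codimension of its fixed space in $K^d$. Then
\[
r\cdot\min(p,r+1)>2s(p-1).
\]
\end{itemize}
\end{thm}
\begin{proof}
Part i) follows termwise from Theorem \ref{thm, intro main} i).

For ii), Artin--Schreier theory shows that there are $p^sq^{s(b-\lfloor b/p\rfloor)}$ homomorphisms to $E$ whose upper ramification breaks are at most $b$. So for a positive integer $b$ prime to $p$, the number with largest break exactly $b$ is
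\[
p^s(1-q^{-s})\,q^{s(b-\lfloor b/p\rfloor)}\ge q^{sb(p-1)/p}.
\]
In the upper numbering, $\sw(V)=\int_0^\infty\codim V^{G^u}du$. Hence each of these homomorphisms has Swan conductor at most $rb$, and $r_1\le r_0\le r$. If the claimed inequality fails, Theorem \ref{thm, intro main} ii) gives
\[
\bv(\gamma)\le r+\frac{\min(p,r+1)}{2p}\,rb\le r+\frac{sb(p-1)}p .
\]
Each $b$ prime to $p$ then contributes at least $q^{-r}/|\Gamma|$ to $\mathfrak M(\Gamma)$, which is therefore infinite.
\end{proof}

\subsection{Sheaves modulo $p$ on curves}
Pink \cite{Pi} and Miller \cite{Mi} studied the Euler characteristic of an $\F_p$-sheaf on a curve in characteristic $p$ by means of a coherent sheaf with Frobenius. We use the same device. Our estimate turns the resulting local terms into Swan conductors.

\begin{thm}\label{thm, GOS}
Let $C$ be a smooth projective connected curve of genus $g$ over an algebraically closed field of characteristic $p$. Let $\Sigma\subset C$ be a finite non-empty set of closed points, and let $\mathscr F$ be a locally constant sheaf of $\F_p$-vector spaces of rank $d\ge1$ on $U=C\setminus\Sigma$. Then
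\[
\dim_{\F_p}H^1_c(U,\mathscr F)\le d\,(g-1+|\Sigma|)+\frac{\min(p,d)}{2p}\sum_{x\in\Sigma}\sw_x(\mathscr F).
\]
\end{thm}
\begin{proof}
Let $f:C'\to C$ be a Galois cover of smooth projective connected curves, with group $\Gamma$, which is \'etale over $U$ and trivializes $\mathscr F$. Let $W$ be the corresponding $\F_p[\Gamma]$-module, and let $D$ be the reduced preimage of $\Sigma$. Put
\[
\mathscr E=\big(f_*\cO_{C'}(-D)\otimes_{\F_p}W\big)^\Gamma .
\]
This is a vector bundle of rank $d$ with a Frobenius-semilinear endomorphism $\varphi$, and $H^0(C,\mathscr E)=0$. For $j:U\hookrightarrow C$, the sequence of \'etale sheaves
\[
0\to j_!\mathscr F\to\mathscr E\xrightarrow{1-\varphi}\mathscr E\to0
\]
is exact. Over $U$ it is locally a sum of Artin--Schreier sequences. At points of $\Sigma$, the map $1-\varphi$ is bijective on stalks by Hensel's lemma. So $H^1_c(U,\mathscr F)$ embeds in the $\varphi$-fixed part of $H^1(C,\mathscr E)$, and Riemann--Roch gives
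\[
\dim_{\F_p}H^1_c(U,\mathscr F)\le\dim H^1(C,\mathscr E)=d(g-1)-\deg\mathscr E .
\]

For $x\in\Sigma$, the completed stalk of $\mathscr E$ is the lattice $\Xi_1$ of Section \ref{s:interpolation}, formed for the local extension at $x$ and $M=\cO_K\otimes W$. The inclusion $f^*\mathscr E\subset\cO_{C'}\otimes W$ shows that $-\deg\mathscr E$ is the sum over $x$ of the valuations $v_K(\det\Xi_1)$. By Theorem \ref{thm, formula},
\[
v_K(\det\Xi_1)=\bv(M)+\#\{l\mid n_l=0\}\le d+\frac1N\int_0^\infty\delta(\rho)\,d\rho .
\]
The wild inertia group has a non-zero fixed vector in $W$, so $r_1+1\le d$. The theorem now follows from \eqref{eq:swan}.
\end{proof}

\end{document}
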